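\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Short proofs of residual finite-dimensionality]{Short proofs of residual finite-dimensionality for operator algebras and their $\rC^*$-covers}
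\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs of the four main theorems of Clou\^atre and Ramsey on residually finite-dimensional operator algebras. Their two results on tensor algebras come from a single computation in Fock space, without dilation theory. Their two results on $\rC^*$-envelopes come from a single lemma on approximate identities, without boundary representations. In both cases the shorter proof works under weaker hypotheses. Their results on finite-dimensional algebras and maximal $\rC^*$-covers are obtained by taking limits of restrictions to invariant subspaces.
\end{abstract}

\maketitle

\section{Introduction}

An operator algebra is \emph{residually finite-dimensional} (RFD) if all of its matrix norms can be computed in finite-dimensional representations. For non-selfadjoint algebras this notion goes back to Mittal and Paulsen \cite{MP}. It behaves rather differently from its $\rC^*$-algebraic model. A finite-dimensional operator algebra need not fit completely isometrically inside a matrix algebra, and neither the minimal nor the maximal $\rC^*$-cover of an RFD algebra has to be RFD \cite{CR},\cite{Hartz}.

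The basic positive results are due to Clou\^atre and Ramsey, who announce four main theorems in the introduction of \cite{CR}. Our purpose is to simplify their proofs. We treat all four, under their original numbers, and use no result of \cite{CR}. The gain is largest for Theorems \ref{T:B} and \ref{T:D}, where several pages are replaced by a few paragraphs and the hypotheses are weakened. It is more modest for Theorems \ref{T:A} and \ref{T:C}, whose proofs were already short. We state the theorems below as we go through the contents of the paper, and compare each argument with the closest earlier ones known to us.

Section \ref{S:prelim} fixes conventions. Section \ref{S:fd} shows that the two possible meanings of ``finite-dimensional'' lead to the same approximation properties.

\begin{theorem}\label{T:A}
For an operator algebra $\A$, we have {\rm (i)}$\Leftrightarrow${\rm (ii)} and {\rm (iii)}$\Leftrightarrow${\rm (iv)} among the following conditions.
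\begin{enumerate}
\item[\rm (i)] Some completely isometric homomorphism maps $\A$ into a product of finite-dimensional operator algebras.
\item[\rm (ii)] Some completely isometric homomorphism maps $\A$ into a product of finite-dimensional $\rC^*$-algebras.
\item[\rm (iii)] Each square matrix over $\A$ has its norm preserved by some completely contractive homomorphism of $\A$ into a finite-dimensional operator algebra.
\item[\rm (iv)] Each square matrix over $\A$ has its norm preserved by some completely contractive homomorphism of $\A$ into a finite-dimensional $\rC^*$-algebra.
\end{enumerate}
\end{theorem}

The original proof takes a norming state on a matrix algebra over a $\rC^*$-cover, forms its GNS representation, identifies that representation as an ampliation, and restricts to an invariant subspace. We keep only the last step. The invariant subspaces have bounded dimension, so the norm is attained by compactness. A similar use of compactness occurs in \cite[Proposition 3.5]{CM} and \cite[Corollary 4.4]{CR}.

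Section \ref{S:tensor} is concerned with tensor algebras.

\begin{theorem}\label{T:B}
The tensor algebra $\T_X^+$ is RFD in each of the following cases:
\begin{enumerate}
\item[\rm (1)] $X$ is a $\rC^*$-correspondence over a finite-dimensional $\rC^*$-algebra;
\item[\rm (2)] $X$ is the correspondence of a directed graph.
\end{enumerate}
\end{theorem}

In \cite{CR}, part (1) rests on the Muhly--Solel description of the representations of $\T_X^+$, which comes from dilation theory \cite{MS}. Part (2) is reduced to part (1) by an analysis of subgraphs that uses the same description twice more. We observe instead that the Fock space itself is exhausted by finite-dimensional co-invariant subspaces. This proves both parts at once (Theorem \ref{T:tensor}). Related ideas appear in \cite[Proposition 4.1]{CD} for semigroups and in \cite[Section 3.1]{HRT} for finite-dimensional correspondences. The weaker fact that finite-dimensional representations separate the points of a graph tensor algebra is due to Davidson and Katsoulis \cite{DK}.

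In Section \ref{S:max} we turn to $\rC^*$-covers, beginning with the maximal one.

\begin{theorem}\label{T:C}
The maximal $\rC^*$-cover of a finite-dimensional operator algebra is RFD.
\end{theorem}

A strong limit replaces the GNS construction and the bookkeeping with words in \cite[Lemma 4.5 and Theorem 5.1]{CR}. The device is Choi's \cite{Choi}, and for maximal covers it is the easy direction of \cite[Theorem 3.3]{CD}.

Section \ref{S:env} deals with the $\rC^*$-envelope of a unital operator algebra $\A\subset\prod_{n=1}^\infty\bM_{r_n}$. We write $\gamma_n$ for the $n$th coordinate map and $\fK$ for the ideal of compact operators in $\rC^*(\A)$.

\begin{theorem}\label{T:D}
The envelope $\rC^*_e(\A)$ is RFD in each of the following cases:
\begin{enumerate}
\item[\rm (1)] all quotients of $\rC^*(\A)/\fK$ are RFD, as happens when this algebra is commutative or finite-dimensional;
\item[\rm (2)] for all sufficiently large $n$, the map $\gamma_n:\fK\cap\A\to\bM_{r_n}$ is a surjective complete quotient map.
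\end{enumerate}
\end{theorem}

The proof in \cite[Section 6]{CR} combines the Dritschel--McCullough theorem, the representation theory of algebras of compact operators, an inductive construction of a vector of infinite support, and a perturbation argument. We need none of these. A short lemma about an arbitrary ideal of $\rC^*(\A)$ gives (1), and one further estimate gives (2).

Three theorems in the body of \cite{CR} carry supplementary conclusions that do not appear in the statements above. These are recovered in Section \ref{S:supp}, on which nothing else depends.

\section{Preliminaries}\label{S:prelim}

\subsection{Representations}
An \emph{operator algebra} is a norm closed subalgebra $\A\subset B(\fH)$. A \emph{representation} of $\A$ is a completely contractive homomorphism $\pi:\A\to B(\fF)$, not necessarily unital, and its \emph{dimension} is that of the Hilbert space $\fF$. Maps act on matrices entrywise, so we write $\pi(A)$ for $A\in\bM_d(\A)$. The algebra $\A$ is RFD if some direct sum of finite-dimensional representations is completely isometric. The representations of a $\rC^*$-algebra are its $*$-representations, and such an algebra is RFD as soon as the finite-dimensional ones separate points.

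\subsection{The two extreme $\rC^*$-covers}
The maximal cover $\rC^*_{\max}(\A)$ is generated by a completely isometric copy of $\A$, and every representation of $\A$ extends to a $*$-representation of it \cite{Blecher}.

When $\A$ is unital, there is a largest closed ideal $\fJ\subset\rC^*(\A)$ for which the quotient map is completely isometric on $\A$ \cite{Hamana}. This is the \emph{Shilov ideal}, and $\rC^*_e(\A)=\rC^*(\A)/\fJ$. The main proofs use only these defining properties.

\section{Finite-dimensional operator algebras}\label{S:fd}

We begin by showing that every matrix over a finite-dimensional operator algebra attains its norm in a representation of controlled dimension.

\begin{lemma}\label{L:fd}
Let $\B\subset B(\fH)$ be an operator algebra of finite dimension $m$, let $A\in\bM_d(\B)$, and put $r=d(m+1)$. Then $\|\pi(A)\|=\|A\|$ for some representation $\pi:\B\to\bM_r$.
\end{lemma}

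\begin{proof}
The representations $\B\to\bM_r$ form a closed bounded subset of a finite-dimensional space, so one of them, say $\pi$, maximizes $\|\pi(A)\|$. Given a unit vector $\xi=(\xi_1,\dots,\xi_d)\in\fH^{(d)}$, the subspace
\[
\fF=\sum_{j=1}^d(\bC\xi_j+\B\xi_j)
\]
is invariant for $\B$ and has dimension at most $r$. Restriction to $\fF$, padded with zeros, is therefore a representation in $\bM_r$, and in it $A$ has norm at least $\|A\xi\|$. Hence $\|\pi(A)\|\geq\sup_\xi\|A\xi\|=\|A\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Clearly (ii)$\Rightarrow$(i) and (iv)$\Rightarrow$(iii). By Lemma \ref{L:fd}, each factor of the product in (i) embeds completely isometrically in a product of matrix algebras, which gives (ii). If $\phi:\A\to\B$ preserves the norm of $A$ as in (iii), apply the lemma to $\phi(A)$. The resulting map $\pi\circ\phi$ is as required in (iv).
\end{proof}

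\section{Residual finite-dimensionality of tensor algebras}\label{S:tensor}

Our only tool in this section is the familiar fact that triangular algebras are RFD (compare \cite[Example 3.3]{CM}).

\begin{lemma}\label{L:tri}
An operator algebra $\A\subset B(\fH)$ is RFD if the finite-dimensional subspaces invariant for $\A^*$ span a dense subspace of $\fH$.
\end{lemma}

\begin{proof}
These subspaces $\fF$ are directed by inclusion, so the projections $P_\fF$ converge strongly to $I$. Since $P_\fF a=P_\fF aP_\fF$ for $a\in\A$, each map $\pi_\fF(a)=P_\fF aP_\fF$ is a representation on $\fF$. For $A\in\bM_d(\A)$ we have $\pi_\fF(A)\to A$ strongly, whence $\sup_\fF\|\pi_\fF(A)\|=\|A\|$.
\end{proof}

A \emph{$\rC^*$-correspondence} over a $\rC^*$-algebra $\fA$ is a right Hilbert $\fA$-module $X$ with a non-degenerate left action of $\fA$ by adjointable operators. On the Fock module
\[
\F_X=\fA\oplus X\oplus X^{\otimes2}\oplus\cdots
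\]
we have the left action $\rho$ of $\fA$ and the creation operators $t(x):\zeta\mapsto x\otimes\zeta$. They satisfy
\begin{equation}\label{E:rel}
\rho(a)t(x)=t(ax),\qquad t(y)^*t(x)=\rho(\langle y,x\rangle)
\end{equation}
for $a\in\fA$ and $x,y\in X$. The \emph{tensor algebra} $\T^+_X$ is the closed algebra generated by $\rho(\fA)$ and $t(X)$.

Let $\sigma:\fA\to B(\fH_0)$ be a faithful non-degenerate $*$-representation. Then $T\mapsto T\otimes I$ represents the adjointable operators on $\F_X$ faithfully on the Hilbert space
\[
\fH=\F_X\otimes_\sigma\fH_0=\fH_0\oplus(X\otimes_\sigma\fH_0)\oplus\cdots
\]
(see \cite[Chapter 4]{Lance}). We may thus regard $\T_X^+$ as a subalgebra of $B(\fH)$. On the summand $\fH_0$ we have $\rho(a)=\sigma(a)$ and $t(y)^*=0$.

\begin{theorem}\label{T:tensor}
Let $X$ be a $\rC^*$-correspondence over an RFD $\rC^*$-algebra $\fA$. If the subspace $X_0=\{x\in X:\dim\fA x<\infty\}$ is dense in $X$, then $\T_X^+$ is RFD.
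\end{theorem}

\begin{proof}
Take $\sigma$ to be a direct sum of finite-dimensional representations. Then $\fH$ is the closed span of the vectors
\[
\xi=t(x_n)\cdots t(x_1)\eta,
\]
where $n\geq0$, $x_1,\dots,x_n\in X_0$, and $\eta$ lies in a finite-dimensional $\sigma$-invariant subspace $\fF_0\subset\fH_0$. Given such a vector, put
\[
\fF_j=\spn\, t(\bC x_j+\fA x_j)\fF_{j-1},\qquad 1\leq j\leq n.
\]
These spaces are finite-dimensional. By \eqref{E:rel} they are invariant for $\rho(\fA)$, and $t(X)^*\fF_j\subset\fF_{j-1}$. Moreover $t(X)^*\fF_0=0$. Thus $\fF_0+\dots+\fF_n$ is invariant for $(\T_X^+)^*$. It contains $\xi$, so Lemma \ref{L:tri} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
In case (1), $\fA$ is RFD and $X_0=X$. In case (2), let the graph be $(E,V,s,r)$. Then $\fA=c_0(V)$ is commutative, hence RFD, and $X$ is the closed span of the point masses $\delta_e$, $e\in E$. These lie in $X_0$ because $a\delta_e=a(r(e))\delta_e$.
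\end{proof}

It is asked in \cite[Section 4.1]{CR} whether it suffices that $\fA$ be RFD. The following example shows that some condition on the left action is needed.

\begin{example}
Let $\fA=\rC[0,1]\oplus\bC$ and $X=L^2[0,1]$. The first summand of $\fA$ acts on the left by multiplication, while the right action and the inner product use the second. Let $\pi$ be a finite-dimensional representation of $\T_X^+$. There is a finite set $Z\subset[0,1]$ such that $\pi(\rho(f))=0$ for every $f\in\rC[0,1]$ vanishing on $Z$. For these $f$, \eqref{E:rel} gives $\pi(t(fx))=0$ for all $x\in X$. Such products $fx$ are dense in $X$, so $\pi\circ t=0$. Since $t\neq0$, the algebra $\T_X^+$ is not RFD.
\qed
\end{example}

\section{Residual finite-dimensionality of the maximal cover}\label{S:max}

For a finite-dimensional algebra, the limit used in Lemma \ref{L:tri} is available in every representation. We apply it in the universal one.

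\begin{proof}[Proof of Theorem \ref{T:C}]
Let $\A$ be finite-dimensional, with $\A\subset\rC^*_{\max}(\A)\subset B(\fH)$. The finite-dimensional $\A$-invariant subspaces $\fF$ form a directed set. Every vector $\xi$ lies in one of them, namely $\bC\xi+\A\xi$, so $P_\fF\to I$ strongly. The representation $a\mapsto aP_\fF$ of $\A$ extends to a $*$-homomorphism
\[
\pi_\fF:\rC^*_{\max}(\A)\to P_\fF B(\fH)P_\fF\cong B(\fF).
\]
Since the $\pi_\fF$ are contractive homomorphisms, the elements $c$ for which $\pi_\fF(c)\to c$ strongly form a norm closed algebra. This algebra contains $\A$ and $\A^*$, because $\pi_\fF(a)=aP_\fF$ and $\pi_\fF(a^*)=P_\fF a^*$. It is therefore all of $\rC^*_{\max}(\A)$, and so the $\pi_\fF$ separate points.
\end{proof}

\section{Residual finite-dimensionality of the envelope}\label{S:env}

Throughout this section $\A\subset\prod_{n=1}^\infty\bM_{r_n}$ is a unital operator algebra, and
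\[
\fC=\rC^*(\A),\qquad \fK=\{c\in\fC:\|\gamma_n(c)\|\to0\}.
\]
Decompose each $\gamma_n|_\fC$ into finitely many irreducible representations, which we call \emph{blocks}. The range of a block is a full matrix algebra.

\begin{lemma}\label{L:ideal}
Let $\fJ\subset\fC$ be a closed ideal. Let $\theta$ be the direct sum of the blocks that vanish on $\fJ$ but not on $\fK$ (with $\theta=0$ if there are none), and let $q:\fC\to\fC/(\fJ+\fK)$ be the quotient map. Then $\ker(\theta\oplus q)=\fJ$.
\end{lemma}

\begin{proof}
Since $\fJ\subset\ker\theta$ and $\ker q=\fJ+\fK$, it suffices to show that every $k\in\fK\cap\ker\theta$ lies in $\fJ$. Let $(e_i)$ be an approximate identity for $\fJ$ with $0\leq e_i\leq I$. A block $\tau$ with $\tau(k)\neq0$ cannot vanish on $\fJ$. As matrix algebras are simple, $\tau(\fJ)=\tau(\fC)$ and hence $\tau(e_i)\to I$. It follows that $\gamma_n(k-ke_i)\to0$ for each $n$. The convergence is uniform in $n$, because
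\[
\|\gamma_n(k-ke_i)\|\leq\|\gamma_n(k)\|
\]
and $k\in\fK$. Thus $k=\lim_i ke_i\in\fJ$.
\end{proof}

We now apply this to the Shilov ideal.

\begin{theorem}\label{T:env}
Let $\fJ$ be the Shilov ideal of $\A$, and let $\theta$ be as in Lemma \ref{L:ideal}.
\begin{enumerate}
\item[\rm (1)] If $\fC/(\fJ+\fK)$ is RFD, then so is $\rC^*_e(\A)$.
\item[\rm (2)] Suppose there is $N\in\bN$ such that, for all $n\geq N$ and $\eps>0$, some $k\in\fK\cap\A$ satisfies $\gamma_n(k)=I$ and $\|k\|\leq1+\eps$. Then $\ker\theta=\fJ$, so $\rC^*_e(\A)\cong\theta(\fC)$ is RFD.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{L:ideal}, $\rC^*_e(\A)=\fC/\fJ$ embeds in $\theta(\fC)\oplus\fC/(\fJ+\fK)$. The first summand is RFD by construction, so (1) follows. The embedding also shows that
\begin{equation}\label{E:max}
\|A\|=\max\{\|\theta(A)\|,\|q(A)\|\},\qquad A\in\bM_d(\A).
\end{equation}

For (2), fix $A=[a_{ij}]\in\bM_d(\A)$ and let $n,\eps,k$ be as in the hypothesis. The matrix $Ak=[a_{ij}k]$ has entries in $\fK\cap\A$, so \eqref{E:max} applies to it and $q(Ak)=0$. Therefore
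\[
\|\gamma_n(A)\|=\|\gamma_n(Ak)\|\leq\|Ak\|=\|\theta(Ak)\|\leq(1+\eps)\|\theta(A)\|.
\]
The kernel of $\bigoplus_{n\geq N}\gamma_n$ in $\fC$ lies in $\fK$, so $q$ factors through this $*$-homomorphism. Hence
\[
\|q(A)\|\leq\sup_{n\geq N}\|\gamma_n(A)\|\leq\|\theta(A)\|.
\]
By \eqref{E:max}, $\theta$ is completely isometric on $\A$. The maximality of $\fJ$ now gives $\ker\theta=\fJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:D}]
The algebra $\fC/(\fJ+\fK)$ is a quotient of $\fC/\fK$. Under a surjective complete quotient map, the identity matrix has preimages of norm arbitrarily close to $1$. Thus each hypothesis of Theorem \ref{T:D} implies the corresponding hypothesis of Theorem \ref{T:env}.
\end{proof}

Only the identity matrix had to be lifted. For instance, Theorem \ref{T:env} covers every $\A$ that contains the units of the factors $\bM_{r_n}$, whether or not the maps $\gamma_n|_\A$ are surjective.

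\section{Norm attainment and the unique extension property}\label{S:supp}

The main theorems are now proved. It remains to recover the supplementary conclusions of \cite[Theorems 4.6, 5.1 and 6.6]{CR}. For these we use the same outside results as \cite{CR}, and state them where they are needed.

The first two conclusions follow from the compactness argument of Lemma \ref{L:fd}. The subspaces involved are those of \cite[Lemma 4.5]{CR}, which go back to Pestov \cite{Pestov}.

\begin{proposition}
Let the algebra $\B$ and its generating set $\G$ be either
\begin{enumerate}
\item[\rm (a)] $\B=\rC^*_{\max}(\A)$ and $\G=\A\cup\A^*$, with $\A$ finite-dimensional, or
\item[\rm (b)] $\B=\T_X^+$ and $\G=\rho(\fA)\cup t(X)$, with $\fA$ finite-dimensional.
\end{enumerate}
If the entries of $S\in\bM_d(\B)$ are finite sums of words in $\G$, then $\|\pi(S)\|=\|S\|$ for some finite-dimensional representation $\pi$ of $\B$.
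\end{proposition}

\begin{proof}
Let $\B\subset B(\fH)$ as before, and put $\D=\A$ in case (a) and $\D=\rho(\fA)$ in case (b). For each finite-dimensional $\D$-invariant subspace $\fF$ there is a representation $\pi_\fF$ of $\B$ on $\fF$ with $\pi_\fF(g)=P_\fF g|_\fF$ for $g\in\G$. In case (a) this is the universal property. In case (b) we use \cite[Theorem 3.10]{MS}: a non-degenerate $*$-representation $\rho'$ of $\fA$ and a completely contractive linear map $t'$ on $X$ with $t'(axb)=\rho'(a)t'(x)\rho'(b)$ extend to a representation of $\T_X^+$. The compressions of $\rho$ and $t$ form such a pair because $\fF$ reduces $\rho$.

Let $W$ be the finite set consisting of $I$ and all terminal segments of the words occurring in $S$, the words themselves included. For a unit vector $\xi\in\fH^{(d)}$, the subspace
\[
\fF=\sum_{w\in W}\sum_{j=1}^d(\bC w\xi_j+\D w\xi_j)
\]
is $\D$-invariant, of dimension at most $r=d|W|(1+\dim\D)$. Induction on length gives $\pi_\fF(w)\xi_j=w\xi_j$ for each terminal segment $w$, so $\|\pi_\fF(S)\|\geq\|S\xi\|$. By Tychonoff's theorem the representations $\B\to\bM_r$ form a compact set under pointwise convergence. Any one of them that maximizes $\|\pi(S)\|$ therefore satisfies $\|\pi(S)\|=\|S\|$.
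\end{proof}

A unital $*$-representation $\pi$ of $\fC=\rC^*(\A)$ has the \emph{unique extension property} if $\pi|_\A$ has no other unital completely contractive extension to $\fC$. In Theorem \ref{T:env}(2), $\theta$ is a direct sum of restrictions to finite-dimensional irreducible reducing subspaces, and it is completely isometric on $\A$. The one remaining assertion of \cite[Theorem 6.6]{CR} is the following.

\begin{proposition}
In the setting of Theorem \ref{T:env}(2), $\theta$ has the unique extension property.
\end{proposition}

\begin{proof}
The property is preserved by direct sums \cite[Proposition 4.4]{Arv11}, so it suffices to consider one block $\tau$ of $\theta$. By \cite{DM}, there is a unital $*$-representation $\pi$ of $\fC$ with the unique extension property and with kernel $\fJ$.

Being a $\rC^*$-algebra of compact operators, $\fK$ is a direct sum of simple ideals \cite[Section 1.4]{Arv76}. The block $\tau$ is non-zero on one of them, and so maps it isomorphically onto the matrix algebra $\tau(\fC)$. This ideal is thus of the form $p\fC$ for a central projection $p\in\fC$. As $\tau(p)=I$ and $\tau(\fJ)=0$, we have $\pi(p)\neq0$. On the range of $\pi(p)$, the representation $\pi$ factors through $p\fC$ and hence is a multiple of $\tau$. We may therefore write $\pi=\tau\oplus\pi'$ up to unitary equivalence. If $\psi$ is a unital completely contractive extension of $\tau|_\A$, then $\psi\oplus\pi'$ extends $\pi|_\A$, which forces $\psi=\tau$.
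\end{proof}

\end{document}
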